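\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\vbp}{\text{\sc vbp}}
\newcommand{\opt}{\text{\sc Opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}

\title{A Simple Asymptotic Lower Bound for Online Vector Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online vector bin packing, in which $d$-dimensional items arrive one at a time and must be placed in as few unit bins as possible.
Bansal and Cohen~\cite{BC20} proved that every randomized online algorithm has asymptotic competitive ratio $\Omega(d/\log^3 d)$, and Balogh et al.~\cite{BCEL21} raised this to $\Omega(d/\log^2 d)$. Both proofs build on lower bounds for online graph coloring.
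We give a direct one-page proof, in which the items are the games of a tournament decided by fair coins.
It also gives a better bound: for every function $q(\cdot)$ and every randomized online algorithm $A$, some instance $I$ satisfies
$\E[A(I)] \geq d/(72\log_2 d)\cdot \opt(I) + q(d)$.
\end{abstract}

\section{Introduction}
An instance $I$ of the $d$-dimensional vector bin packing problem (\vbp) is a sequence of items, each a vector in $[0,1]^d$. A set of items fits in a bin if its sum is at most $1$ in every coordinate, and $\opt(I)$ is the least number of bins that can hold all the items.

We are concerned with the online problem, where each item must be placed for good before the next one is seen. We write $A(I)$ for the number of bins that an online algorithm $A$ opens on $I$. If $A$ is randomized, the instance may not depend on its random choices.
Garey et al.~\cite{GGJY76} proved that First-Fit has asymptotic competitive ratio $d+0.7$. In the other direction, Azar et al.~\cite{ACKS13} obtained instances with $\E[A(I)] = \Omega(d/\log^2 d)\cdot\opt(I)$ from the online coloring lower bound of Halld\'orsson and Szegedy~\cite{HS94}. Li and Pankratov~\cite{LP23} later simplified and extended such reductions.

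\paragraph{Asymptotic guarantees.}
The instances of Azar et al.\ have only $d$ items. So they say nothing about \emph{asymptotic} guarantees, that is, bounds $\E[A(I)] \leq \alpha\cdot \opt(I) + q(d)$ in which the additive term may be any function of $d$.
Bansal and Cohen~\cite{BC20} showed that these too require $\alpha=\Omega(d/\log^3 d)$. They pass through an intermediate copies coloring problem, turn an algorithm for it into an online coloring algorithm by sampling its colors, and then invoke the randomized lower bound of~\cite{HS94}.

Balogh, Epstein and Levin~\cite{BEL20} instead reworked the construction of~\cite{HS94} inside \vbp. Their adaptive adversary classifies the online bins by a family of sets, and their analysis shows that either the classes contain many bins or a potential function grows. This gives $\Omega(d/\log^3 d)$ for deterministic algorithms, and $\Omega(d/\log^2 d)$ if the sets are chosen to be pairwise far apart. Balogh, Cohen, Epstein and Levin~\cite{BCEL21} proved the latter bound for randomized algorithms as well, and it is the best asymptotic lower bound that we know of.
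Recently, Kawarabayashi, Yoneda and Yoneda~\cite{KYY26} proved an $\Omega(n/\log n)$ lower bound for deterministic online coloring of $n$-vertex graphs. By the reduction of~\cite{ACKS13} this gives $\Omega(d/\log d)$ for \vbp, but only for deterministic algorithms and not in the asymptotic sense.

\paragraph{Our result.}
We give a short self-contained proof of the theorem of Bansal and Cohen, in the following stronger form. Logarithms are to base $2$.

\begin{theorem}
\label{thm:main}
For every $d\geq 2$, every randomized online algorithm $A$ for $\vbp$ has asymptotic competitive ratio $\Omega(d/\log d)$. More precisely, for every function $q(\cdot)$ there are instances $I$, with $\opt(I)$ arbitrarily large, such that
\[ \E[A(I)] \;\geq\; \frac{d}{72\log d}\cdot \opt(I) + q(d). \]
\end{theorem}

The idea is to let the offline bins play a tournament with $d$ rounds. Each game produces an item that fits in the bin of either player, and a coin decides who gets it. An average offline bin thus collects $d/2$ items. The online algorithm, however, has to place an item before the coins of its round are tossed. As a result, each item that enters an online bin rules out any given future item with probability $1/4$. There are only $d^2$ games, so after $O(\log d)$ items the bin is unlikely to accept anything more.

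The proof needs no result on coloring, no simulation of one algorithm by another, no set system and no potential function. It does use ideas from~\cite{ACKS13,HS94,BC20,BEL20}, which we identify in Section~\ref{sec:prel}. What we add is the tournament instance and its analysis one bin at a time.

\section{Preliminaries}
\label{sec:prel}
This section recalls the ideas that we borrow and fixes the tournament. We write $[d]=\{1,\ldots,d\}$.

\medskip
\noindent{\bf Encoding conflicts.}
An item with a $1$ in coordinate $j$ cannot share a bin with any other item that is positive there, while up to $d$ items with value $1/d$ cause no overflow in that coordinate. Azar et al.~\cite{ACKS13} used this to encode an online graph with one coordinate per vertex, and our vectors have the same form. To make $\opt$ large for fixed $d$, we repeat each vector $t$ times, as in~\cite{BC20,BEL20}.

\medskip
\noindent{\bf Delayed offline choices.}
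Halld\'orsson and Szegedy~\cite{HS94} build the offline solution together with the input. Each arrival is made compatible with several offline classes, and one of them is chosen only after the algorithm has acted. We follow this principle. The difference is that each of our items has just two candidates, and that $d$ games share a coordinate, so that half of all offline bins receive an item in each round.
Some departure from one vertex per coordinate is needed for Theorem~\ref{thm:main}, since randomized online coloring of $d$-vertex graphs admits competitive ratio $O(d(\log\log d)^2/\log^2 d)$~\cite{KYY26}.

\medskip
\noindent{\bf The tournament.}
There are $2d$ players $a_1,\ldots,a_d,b_1,\ldots,b_d$, who follow the usual cyclic schedule: for all $x,y\in[d]$, player $a_x$ meets $b_y$ in the round $i\in[d]$ with $i\equiv x+y \pmod d$. So there are $d^2$ games, every player has exactly one game in each round, and no two players meet twice. The winner of each game is chosen by an independent fair coin.

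\section{The asymptotic lower bound}
We define the random instance and pack it offline in \S\ref{sec:inst}. In \S\ref{sec:bin} we show that an online bin rarely gets many items, and in \S\ref{sec:count} we deduce Theorem~\ref{thm:main} by counting.

\subsection{The tournament instance}
\label{sec:inst}
For a game $g$ of round $i$, define $w_g\in[0,1]^d$ by
\[
w_g(j)=
\begin{cases}
1 & \text{if } j=i,\\
1/d & \text{if $j<i$ and both players of $g$ lost in round $j$},\\
0 & \text{otherwise.}
\end{cases}
\]
Fix an integer $t\geq 1$. The instance $I$ goes through the games round by round, in a fixed order, and presents $t$ copies of $w_g$ for each game $g$. It has $n=d^2t$ items. Two properties are immediate from the definition.
\begin{itemize}
\item[(i)] A bin can hold at most one item from each round.
\item[(ii)] The items of rounds $1,\ldots,j$ are determined by the coins of rounds $1,\ldots,j-1$.
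\end{itemize}

\begin{observation}
\label{obs:opt}
For every outcome of the coins, $dt\leq \opt(I)\leq 2dt$.
\end{observation}
\begin{proof}
A round has $dt$ items, so the lower bound follows from (i). For the upper bound, give each player $t$ bins, and put the $k$-th copy of $w_g$ in the $k$-th bin of the winner of $g$. Consider coordinate $j$ of a bin of player $p$. If $p$ won in round $j$, then the item from that round contributes $1$, and the other items contribute $0$ because they come from games of $p$. If $p$ lost in round $j$, then the bin has no item from that round, so each of its at most $d$ items contributes at most $1/d$.
\end{proof}

\subsection{The bound for one online bin}
\label{sec:bin}
Run a deterministic online algorithm on $I$. Number its bins $1,\ldots,n$ in the order of opening, with unopened bins regarded as empty. Probabilities are over the coins of the tournament.

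\begin{lemma}
\label{lem:bin}
Fix a bin $B\in[n]$, a game $g$ and an integer $s\geq 1$. The probability that $B$ receives a copy of $w_g$ when it already holds at least $s$ items is at most $(3/4)^s$.
\end{lemma}
\begin{proof}
Let $i$ be the round of $g$. Call a round $j<i$ a \emph{trial} if $B$ receives an item in it, and say that the trial \emph{fails} if both players of $g$ lose in round $j$. After a failed trial, $B$ cannot accept $w_g$, since its coordinate $j$ is full and $w_g(j)=1/d$. Let $E_m$ be the event that there are at least $m$ trials and none of the first $m$ fails. By (i), the event in the lemma implies $E_s$. So it suffices to show that $\pr[E_m]\leq \frac34\pr[E_{m-1}]$ for each $m\geq 1$.

For $j<i$, let $F_j$ be the event that round $j$ is the $m$-th trial and no earlier trial fails. By (ii), $F_j$ depends only on the coins of rounds before $j$. The players of $g$ meet only in round $i$, so in round $j$ they are in different games, and both lose with probability $1/4$, independently of $F_j$. The events $F_j$ are disjoint and contained in $E_{m-1}$, and hence
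\[ \pr[E_m] \;=\; \sum_{j<i}\frac34\,\pr[F_j] \;\leq\; \frac34\,\pr[E_{m-1}]. \qedhere \]
\end{proof}

\subsection{The lower bound for \texorpdfstring{$\vbp$}{VBP}}
\label{sec:count}
It remains to sum over all bins and games.

\begin{proofof}{Theorem~\ref{thm:main}}
Let $s=\lceil 8\log d\rceil\leq 9\log d$. Since $(3/4)^8<1/8$, we have $(3/4)^s\leq d^{-3}$.

Suppose first that $A$ is deterministic, and call an item \emph{late} if $A$ puts it in a bin that already holds at least $s$ items. There are $n$ bins and $d^2$ games, and a bin holds at most one item from each game. So by Lemma~\ref{lem:bin}, the expected number of late items is at most $n\cdot d^2\cdot d^{-3}\leq n/2$. A bin has at most $s$ items that are not late, so
\[ \E[A(I)] \;\geq\; \frac{n}{2s} \;\geq\; \frac{d^2t}{18\log d}. \]

The distribution of $I$ does not depend on $A$. So if $A$ is randomized, this bound holds for every setting of its random bits, and therefore on average over them. It follows that some fixed outcome $I$ satisfies the same bound, with the expectation taken over the bits of $A$ alone. For this $I$, Observation~\ref{obs:opt} gives
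\[ \E[A(I)] \;\geq\; \frac{d}{72\log d}\cdot 2dt+\frac{d^2t}{36\log d} \;\geq\; \frac{d}{72\log d}\cdot\opt(I)+\frac{t}{36}. \]
Every $t\geq 36\,q(d)$ now yields the claimed inequality, and $\opt(I)\geq dt$ grows without bound with $t$.
\end{proofof}

\end{document}
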